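\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[all]{xy}
\theoremstyle{definition}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{dfn}[thm]{Definition}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newcommand{\rmk}{\medskip\noindent{\textbf{Remark}:} }
\newcommand{\ntt}{\medskip\noindent{\textbf{Notation}:} }
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\G}{\mathcal{G}}
\DeclareMathOperator{\tr}{tr}

\title{Flux vacua without symmetry on products of two $K3$ surfaces\thanks{2020
Mathematics Subject Classification, 14J28, 11E12, 81T30}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that a flux on $K3\times K3$ can respect the tadpole bound $24$ and still
fix all moduli at a pair of smooth Ricci-flat metrics with trivial isometry groups.
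One example has charge $22$ and an irreducible characteristic polynomial; with
such a polynomial the charge is always at least $20$.
A second example has charge $24$ and is supersymmetric.
Thus the bound forces neither singularities nor discrete symmetries.
\end{abstract}

\section{Introduction}

Let $X$ and $X'$ be $K3$ manifolds. Their second integral cohomology groups
$\Lambda$ and $\Lambda'$ are even unimodular lattices of signature $(3,19)$.
A {\em flux} on $X\times X'$ is a class $G\in\Lambda\otimes\Lambda'$,
or equivalently a homomorphism $g:\Lambda\to\Lambda'$.
We write $g^*$ for the adjoint and put $N=g^*g$, $N'=gg^*$.
The {\em charge} of $g$ is the integer
\[Q(g)=\frac12\int_{X\times X'}G\wedge G=\frac12\tr N.\]
A vacuum of M-theory on $X\times X'$ requires Ricci-flat metrics for which $G$ is
self-dual, together with the {\em tadpole bound}
$Q(g)\le\chi(X\times X')/24=24$.
One would like self-duality to determine both metrics up to scale, and these
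metrics to be smooth. By Braun, Hebecker, L\"udeling and Valandro \cite{bhlv},
this is a condition on $g$ alone. We use it in the form given in
\cite[Section 2.2]{bbgl2}.

\begin{dfn}\label{adm}
A flux is {\em admissible} if it satisfies the following.
\begin{enumerate}
\item $N$ and $N'$ are diagonalizable over $\R$ with nonnegative eigenvalues.
\item All their eigenspaces are definite. The positive ones then span
$3$-planes $\Sigma\subset\Lambda_{\R}$ and $\Sigma'\subset\Lambda'_{\R}$.
\item No $(-2)$-element of $\Lambda$ is orthogonal to $\Sigma$, and no
$(-2)$-element of $\Lambda'$ is orthogonal to $\Sigma'$.
\end{enumerate}
\end{dfn}

The {\em tadpole problem} of Bena, Bl\aa b\"ack, Gra\~na and L\"ust
\cite{bbgl1,bbgl2} asks whether the moduli can be fixed at a generic point within
the tadpole bound. Their extensive computer search produced admissible fluxes of
charge $25$ and none of smaller charge. This was a main piece of evidence for their
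tadpole conjecture, whose refined form says that fixing a large number $n$ of moduli
at a generic point costs a charge greater than $n/3$. In our case $n=57$.

Vacua within the bound are known on products of $K3$ surfaces of Picard number $20$,
by Aspinwall and Kallosh \cite{ak}, but there the flux leaves the K\"ahler classes free.
Kanno and Watari \cite{kw} studied supersymmetric fluxes built from
$K3$ surfaces with complex multiplication.
Braun, Fraiman, Gra\~na, L\"ust and Parra de Freitas \cite{bfglp} found that
every F-theory lift of a vacuum of Aspinwall--Kallosh type and charge at most $24$ has
a nonabelian gauge group. They also state the general expectation
\cite[Section 2.2]{bfglp}: within the bound, moduli can be fixed only at
points with singularities or with some symmetry.
The second alternative matters, because on other manifolds fluxes of
small charge are known at points with a discrete symmetry \cite{lw,cmpu},
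and such points are not regarded as generic.
Definition \ref{adm} excludes singularities, but it allows symmetries.

Here we show that on $K3\times K3$ both can be avoided.
An admissible flux is called {\em asymmetric} if $\pm1$ are the only
isometries of $\Lambda$ preserving $\Sigma$, and the same holds for
$(\Lambda',\Sigma')$. Both metrics then have trivial isometry group.
It is called {\em generic} if the characteristic polynomial of $N$ is
irreducible over $\Q$.

\begin{thm}\label{thm1}
There exists a generic admissible flux of charge $22$.
Every generic admissible flux is asymmetric and has charge at least $20$, and
no nonzero lattice vector is orthogonal to its planes $\Sigma$ or $\Sigma'$.
\end{thm}

So generic fluxes do satisfy the inequality $Q>57/3$, and nevertheless
they exist within the tadpole bound.

An admissible flux is {\em supersymmetric} if $G$ is a primitive class of type $(2,2)$
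for some choice of K\"ahler structures of the two metrics.
Then $g$ kills a K\"ahler class, so it cannot be generic in the sense above.
It can still be asymmetric.

\begin{thm}\label{thm2}
There exists an admissible flux of charge $24$ which is supersymmetric and asymmetric.
It is a Hodge class on a product of two polarized $K3$ surfaces of degree $6$ and
Picard number $6$.
\end{thm}

We do not determine the exact minimum of the charge in either setting.
Our results concern $K3\times K3$ only, and do not decide the tadpole conjecture
as a statement about $n\to\infty$.

The proofs are arranged as follows.
Section \ref{method} gives two ways of producing a flux together with its
lattices, one from a graph and one by gluing.
Section \ref{generic} proves the general assertions of Theorem \ref{thm1};
the lower bound is a direct consequence of a theorem of Smyth.
The flux of charge $22$ is the adjacency matrix of a graph with $22$ vertices and
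$22$ edges, which we give in Section \ref{graph}.
Sections \ref{cyclo} and \ref{glue} prove Theorem \ref{thm2}. There we glue five lattices
on which $N$ acts by
\[0,\quad 1,\quad 4,\quad 6,\quad 2+\zeta+\zeta^{-1}\qquad(\zeta^{17}=1).\]
The last two numbers are congruent modulo primes over $101$ and $509$.
This leaves so many choices of gluing that most of them are compatible with no
isometry other than $\pm1$.
The technique of twisting and gluing lattices with an operator is borrowed from
McMullen \cite{mcmullen}, who uses it, along with lattices of Coxeter graphs, to
construct isometries. Graphs as a source of totally real algebraic integers
are studied by McKee and Smyth \cite{ms}.

\ntt
For an even lattice $L$, the discriminant group is $A_L=L^*/L$ and its $p$-part is
$A_p(L)$. It carries a bilinear form with values in $\Q/\Z$ and a quadratic form with
values in $\Q/2\Z$. For odd $p$ these determine each other on $A_p(L)$.
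Even overlattices of $L$ correspond to isotropic subgroups $\Gamma\subset A_L$, and the
overlattice is unimodular exactly when $(\#\Gamma)^2=\#A_L$, see \cite{nikulin}.
If $a$ is an integer or a self-adjoint endomorphism of $L$, then $L(a)$ is the
group $L$ with the form $(ax,y)$.
For a subspace $V\subset L_{\R}$, the group of isometries of $L$ preserving $V$
is $O(L,V)$.

\section{The method of construction}\label{method}

A positive $3$-plane $\Sigma\subset\Lambda_{\R}$ orthogonal to no $(-2)$-element is
the space of self-dual classes of a smooth Ricci-flat metric of volume $1$, unique up to
isometry \cite[Chapter 12.K]{besse}. The metric is hyperk\"ahler, and $\Sigma$ is spanned
by the K\"ahler classes of its parallel complex structures.

\begin{lem}\label{isom}
If $O(\Lambda,\Sigma)=\{\pm1\}$, then this metric has trivial isometry group.
\end{lem}
\begin{proof}
An isometry $f$ preserves the orientation, since the signature is nonzero. Hence
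$f^*\in O(\Lambda,\Sigma)$. It respects the relation $IJ=K$ among the parallel complex
structures, so it cannot change the signs of all three. Thus $f^*=1$.
Then $f$ is holomorphic for $I$, and a holomorphic automorphism of a $K3$ surface
acting trivially on $H^2$ is the identity \cite[Chapter 15]{huy}.
\end{proof}

An even unimodular lattice of signature $(3,19)$ is unique up to isometry, so we may
use any models for $\Lambda$ and $\Lambda'$. The first model comes from a finite simple
graph $\G$ with adjacency matrix $A$. Let $L(\G)$ be the even lattice with Gram matrix
$A-2I$.

\begin{lem}\label{graphlem}
The endomorphism $g=A$ of $L(\G)$ is self-adjoint, its eigenvalues are real, and
$\frac12\tr g^2$ is the number of edges of $\G$.
\end{lem}
\begin{proof}
The matrix $A$ is symmetric and commutes with $A-2I$. The trace of $A^2$ is the sum of
the degrees of the vertices.
\end{proof}

The second model is obtained by gluing. We allow different gluings for the source
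and the target.

\begin{lem}\label{gluelem}
Let $L$ be an even lattice of signature $(3,19)$ and $g_0$ an endomorphism of $L$ with
$g_0^*(L)\subset L$. Then $g_0$ acts on $A_L$.
Let $\Lambda,\Lambda'$ be even unimodular overlattices of $L$, corresponding to
$\Gamma,\Gamma'\subset A_L$. If $g_0(\Gamma)\subset\Gamma'$, then $g_0$ defines a flux
$\Lambda\to\Lambda'$, with $N=g_0^*g_0$ and $N'=g_0g_0^*$ on $L_{\R}$.
\end{lem}
\begin{proof}
For $x\in L^*$ and $y\in L$ we have $(g_0x,y)=(x,g_0^*y)\in\Z$, so $g_0$ preserves $L^*$.
The lattices $\Lambda,\Lambda'$ are the inverse images of $\Gamma,\Gamma'$ in $L^*$, and
the adjoint depends only on the rational quadratic space.
\end{proof}

\section{Generic fluxes}\label{generic}

For a flux with irreducible characteristic polynomial, almost every condition we
need is automatic. The absence of symmetries comes from the fact that $3$ is prime to $22$.

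\begin{prop}\label{auto}
Let $g$ be a flux. Suppose that the characteristic polynomial of $N$ is irreducible
over $\Q$ and that its roots are real and positive.
Then $g$ is admissible and asymmetric, and
$\Lambda\cap\Sigma^{\perp}=0$, $\Lambda'\cap\Sigma'^{\perp}=0$.
\end{prop}
\begin{proof}
The operators $N$ and $N'$ have the same characteristic polynomial, so it is enough to
treat $N$. Its eigenvalues $\lambda_1,\dots,\lambda_{22}$ are simple. Since $N$ is
self-adjoint, the eigenlines are mutually orthogonal, hence not isotropic.
This gives conditions 1 and 2 of Definition \ref{adm}.
The space $\Lambda_{\Q}\cap\Sigma^{\perp}$ is a proper $N$-stable subspace of
$\Lambda_{\Q}$, so it is zero. In particular condition 3 holds.

Let $\gamma\in O(\Lambda,\Sigma)$, and let $\pi_i$ be the projector to the $i$-th eigenline.
The $\pi_i$ are defined over the splitting field, whose Galois group permutes them
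transitively. Consider the equivalence relation on $\{1,\dots,22\}$ generated by
\[i\sim j\quad\text{if}\quad\pi_i\gamma\pi_j\neq0.\]
It is Galois invariant because $\gamma$ is rational. Therefore all classes have the same
size $m$, and $m$ divides $22$.
Since $\gamma$ preserves $\Sigma$ and $\Sigma^{\perp}$, the three indices of the positive
eigenlines form a union of classes. Hence $m$ divides $3$, and $m=1$.

So $\gamma$ acts on the $i$-th eigenline by a scalar $c_i$, and $c_i=\pm1$ because the line
is not isotropic. The $c_i$ are Galois conjugate to each other, so they are all equal.
\end{proof}

\begin{prop}\label{lower}
A generic admissible flux has charge at least $20$.
\end{prop}
\begin{proof}
Smyth \cite{smyth} proved that a totally positive algebraic integer of degree $d$ has
trace greater than $1.7719\,d$, apart from the roots of five polynomials of degree at most
$4$. An eigenvalue of $N$ is a totally positive algebraic integer of degree $22$.
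Thus $2Q(g)>38.98$, and $Q(g)$ is an integer.
\end{proof}

\section{The flux associated with a graph}\label{graph}

Let $\G$ be the following graph.
\[\xymatrix@=10pt{
 & & & & & & & & 22\ar@{-}[d] & & \\
4\ar@{-}[r] & 1\ar@{-}[r]\ar@{-}[d]\ar@{-}[dl] & 13\ar@{-}[r] & 14\ar@{-}[r] &
15\ar@{-}[r] & 16\ar@{-}[r] & 17\ar@{-}[r] & 18\ar@{-}[r] & 19\ar@{-}[r] &
20\ar@{-}[r] & 21\\
3\ar@{-}[r] & 2\ar@{-}[r] & 5\ar@{-}[r] & 6\ar@{-}[r] & 7\ar@{-}[r]\ar@{-}[d] &
8\ar@{-}[r] & 9\ar@{-}[r] & 10 & & & \\
 & & & & 11\ar@{-}[r] & 12 & & & & &
}\]
It is the union of the triangle on $\{1,2,3\}$ and the paths
\[(4,1,13,14,\dots,21),\quad(19,22),\quad(2,5,6,\dots,10),\quad(7,11,12).\]
It has $22$ vertices and $22$ edges. We put $P(x)=\det(xI-A)$.

\begin{lem}\label{charpoly}
We have $P(x)=M(x^2)-2x\,S(x^2)$, where
\begin{align*}
M(y)&=y^{11}-22y^{10}+203y^9-1026y^8+3115y^7-5870y^6\\
&\qquad+6863y^5-4841y^4+1942y^3-400y^2+35y-1,\\
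S(y)&=y^9-16y^8+104y^7-355y^6+689y^5-771y^4\\
&\qquad+481y^3-153y^2+21y-1.
\end{align*}
In particular
\begin{equation}\label{values}
P(-1)=P(0)=P(1)=P(2)=-1,\qquad P(-2)=23.
\end{equation}
\end{lem}
\begin{proof}
For a set $V$ of vertices, let $P_V$ be the characteristic polynomial of the induced
subgraph. If disjoint sets $V,W$ are joined by exactly one edge, with ends $v\in V$
and $w\in W$, then expansion of the determinant gives
\begin{equation}\label{bridge}
P_{V\cup W}=P_VP_W-P_{V-v}P_{W-w}.
\end{equation}
This formula computes the polynomial of any forest.
With $y=x^2$ and $[a,b]=\{a,a+1,\dots,b\}$, we obtain the table below. Its first line
is a $4\times4$ determinant.
\begin{center}
\begin{tabular}{ll}\hline
$V$ & $P_V$\\ \hline
$[1,4]$ & $y^2-4y+1-2x$\\
$\{1,3,4\}$ & $x(y-2)$\\
$[5,12]$ & $y^4-7y^3+14y^2-9y+1$\\
$[6,12]$ & $x(y^3-6y^2+9y-3)$\\
$[2,12]$ & $x(y^5-9y^4+27y^3-32y^2+13y-1)$\\
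$[13,22]$ & $y^5-9y^4+27y^3-31y^2+12y-1$\\
$[14,22]$ & $x(y^4-8y^3+20y^2-17y+4)$\\ \hline
\end{tabular}
\end{center}
We apply (\ref{bridge}) to the edge $(2,5)$ and then to the edge $(1,13)$:
\begin{align*}
P_{[1,12]}&=y^6-12y^5+51y^4-93y^3+72y^2-19y+1-2xP_{[5,12]},\\
P&=P_{[1,12]}P_{[13,22]}-P_{[2,12]}P_{[14,22]}.
\end{align*}
Multiplying out gives $M$ and $S$. The values follow from
$M(0)=M(1)=-1$, $M(4)=11$, $S(1)=0$ and $S(4)=3$.
\end{proof}

\begin{prop}\label{k3}
The lattice $L(\G)$ is even unimodular of signature $(3,19)$.
\end{prop}
\begin{proof}
Its determinant is $P(2)=-1$. If the signature is $(s,22-s)$, then $8$ divides $2s-22$,
so $s\equiv3\pmod4$. Deleting the vertices $1,7,19$ leaves a disjoint union of paths,
which spans a negative definite sublattice of rank $19$. Hence $s=3$.
\end{proof}

\begin{prop}\label{irr}
The polynomial $P$ is irreducible over $\Q$.
\end{prop}
\begin{proof}
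Modulo $2$ we have $P=\varphi^2$ with
\[\varphi=x^{11}+x^9+x^7+x^5+x^4+x+1\in\F_2[x].\]
Repeated squaring modulo $\varphi$ gives
\begin{align*}
x^{16}-x&\equiv x^9+x^8+x^7+x^6+x^5+x^4+x^3+x,\\
x^{32}-x&\equiv x^{10}+x^9+x^6+x^5+x^4+1.
\end{align*}
By Euclid's algorithm, these two polynomials and $x^8-x$ are prime to $\varphi$.
So $\varphi$ has no irreducible factor of degree at most $5$, and it is irreducible.

Suppose that $P=P_1P_2$ with nonconstant monic $P_i\in\Z[x]$. Both factors reduce to
$\varphi$, so $B=(P_1+P_2)/2$ lies in $\Z[x]$.
By (\ref{values}), $B$ vanishes at $-1,0,1,2$. It is therefore divisible in $\Z[x]$ by
$(x+1)x(x-1)(x-2)$, and $24$ divides $B(-2)$.
But $P_1(-2)P_2(-2)=23$ gives $B(-2)=\pm12$, a contradiction.
\end{proof}

\noindent{\textbf{Proof of Theorem \ref{thm1}:}}
By Lemma \ref{graphlem} and Proposition \ref{k3}, $g=A$ is a flux of charge $22$ on
$\Lambda=\Lambda'=L(\G)$, and $N=A^2$.
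The monic irreducible polynomials $P(x)$ and $P(-x)$ are different, so they have no common
root. Hence the squares of the roots of $P$ are $22$ distinct positive numbers, all
conjugate over $\Q$. Thus $N$ has irreducible characteristic polynomial.
The theorem now follows from Propositions \ref{auto} and \ref{lower}.\qed

\section{A twist of the root lattice $A_{16}$}\label{cyclo}

In this section we prepare the transcendental lattice of the surfaces in Theorem \ref{thm2}.
Let $A_{16}=\{x\in\Z^{17}\mid\sum x_i=0\}$, taken positive definite, and let $\zeta$ be the
cyclic shift. The dual lattice is a free module of rank one over the cyclotomic ring
$\Z[\zeta]$, and $A_{16}=(1-\zeta)A_{16}^*$.
The operator $\tau=\zeta+\zeta^{-1}$ is self-adjoint, with minimal polynomial
\[R(x)=x^8+x^7-7x^6-6x^5+15x^4+10x^3-10x^2-4x+1.\]
Its eight eigenspaces are planes. We have $R(-1)=-1$ and
\[D:=R(4)=51409=101\cdot509.\]

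The units of $\Z[\tau]$ take every pattern of signs at the eight real places.
Indeed, the Galois group is cyclic of order $8$, and the sign patterns of units form an
ideal of the local ring $\F_2[\Z/8\Z]$. The unit $1+\tau$ has norm $-1$, so its pattern lies
outside the maximal ideal.
We fix a unit $u$ which is positive at exactly one place, and put
\[T=A_{16}\bigl(u(4-\tau)\bigr).\]
This lattice is even, because $\Z[\tau]$ is spanned by $1$ and the elements
$\zeta^k+\zeta^{-k}$. Since $4-\tau$ is totally positive, $T$ has signature $(2,14)$.
Let $\Pi\subset T_{\R}$ be the positive eigenplane of $\tau$; the other eigenplanes are
negative. The shift $\zeta$ is an isometry of $T$, and $T_{\Q}$ is an irreducible
$\Q[\zeta]$-module. It follows that
\begin{equation}\label{norational}
T_{\Q}\cap\Pi=T_{\Q}\cap\Pi^{\perp}=0.
\end{equation}

\begin{lem}\label{disc}
The group $A_T$ has order $17D^2$, and $\zeta$ acts trivially on its $17$-part.
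For $p=101,509$, the group $A_p(T)$ is an anisotropic plane over $\F_p$, on which $\zeta$ has
order $17$ and $\tau=4$.
\end{lem}
\begin{proof}
Multiplication by $u(4-\tau)$ maps $T^*$ onto $A_{16}^*$. This gives isomorphisms of modules
\[A_T\simeq\Z[\zeta]/\bigl((1-\zeta)(4-\tau)\bigr)
\simeq\Z[\zeta]/(1-\zeta)\oplus(\Z/D\Z)[z]/(z^2-4z+1),\]
where $\zeta$ acts on the last summand by $z$.
On $A_p(T)$ the polynomial $z^2-4z+1$ has no root in $\F_p$: a root would be a $17$-th root
of unity, $17$ does not divide $p-1$, and $1$ is not a root.
So $\zeta$ has order $17$ and preserves no line in $A_p(T)$.
An isotropic plane has exactly two isotropic lines, and an isometry of odd order preserves
each of them. Hence $A_p(T)$ is anisotropic.
\end{proof}

\begin{lem}\label{dihedral}
The group $O(T,\Pi)$ is dihedral of order $68$. It acts faithfully on $A_{509}(T)$, and at most
$34$ of its elements act there with determinant $-1$.
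\end{lem}
\begin{proof}
An isometry $\delta$ of $T$ which is the identity on $\Pi$ is the identity, since the image of
$\delta-1$ lies in $T_{\Q}\cap\Pi^{\perp}$. So $O(T,\Pi)$ embeds in the orthogonal group of the
plane $\Pi$.
An element acting on $\Pi$ by a rotation therefore commutes with $\zeta$. It is the
multiplication by some $\xi\in\Z[\zeta]$ with $\xi\overline{\xi}=1$, and $\xi=\pm\zeta^k$ by
Kronecker's theorem.
The reversal of the coordinates of $\Z^{17}$ inverts $\zeta$ and commutes with $\tau$, so it
belongs to $O(T,\Pi)$. This proves the first assertion.

The $34$ elements $\pm\zeta^k$ act faithfully on $A_{509}(T)$, with determinant $1$.
The other elements invert $\zeta$, so they act nontrivially.
\end{proof}

\section{The fluxes associated with gluing data}\label{glue}

Let $F=\Z^2$ be the lattice with the Gram matrix below, and let $\kappa$ be the
following endomorphism of it:
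\[F=\begin{pmatrix}4&1\\1&4\end{pmatrix},\qquad
\kappa=\begin{pmatrix}1&-2\\2&2\end{pmatrix}.\]
Then $\kappa^*=3-\kappa$ and $\kappa^*\kappa=6$.
The minimum of $F$ is $4$, attained only by the two basis vectors and their negatives.
Hence $O(F)=\{\pm1,\pm s\}$, where $s$ exchanges the basis vectors.
The vectors $a=(1,-1)$ and $b=(1,1)$ have squares $6$ and $10$.
The group $A_F$ is generated by $a/3$ and $b/5$, and
\begin{equation}\label{kappa}
sa=-a,\quad sb=b,\quad\kappa a\equiv0\pmod{3F},\quad\kappa b\equiv-b\pmod{5F}.
\end{equation}

We define a lattice $L=L_0\oplus L_1\oplus L_4\oplus L_6\oplus T$ of signature $(3,19)$ and
an endomorphism $g_0$ of $L$ by the next table.
\begin{center}
\begin{tabular}{lllll}\hline
summand & signature & $g_0$ & $g_0^*g_0=g_0g_0^*$ & trace\\ \hline
$L_0=\Z h$, $h^2=6$ & $(1,0)$ & $0$ & $0$ & $0$\\
$L_1=F(-1)$ & $(0,2)$ & $1$ & $1$ & $2$\\
$L_4=\Z w$, $w^2=-102$ & $(0,1)$ & $2$ & $4$ & $4$\\
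$L_6=F(-D)$ & $(0,2)$ & $\kappa$ & $6$ & $12$\\
$T$ & $(2,14)$ & $1+\zeta$ & $2+\tau$ & $30$\\ \hline
\end{tabular}
\end{center}
The adjoint $g_0^*$ preserves $L$.
The eigenvalues of $2+\tau$ are positive and irrational. So all eigenspaces of $g_0^*g_0$ are
definite, and the positive ones span
\[\Sigma=\R h\oplus\Pi.\]
We write $a_i,b_i$ for the vectors $a,b$ regarded in $L_i$, $i=1,6$.

For $p=101,509$, the number $-15$ is not a square modulo $p$. Thus
$A_p(L_6)=\frac1pL_6/L_6$ is an anisotropic plane, like $A_p(T)$.
There is only one anisotropic plane over $\F_p$ up to isometry, and its orthogonal group is
dihedral of order $2(p+1)$. So there are exactly $2(p+1)$ sign-reversing isometries
\[\psi_p:A_p(L_6)\to A_p(T).\]

\begin{dfn}\label{datum}
A {\em gluing datum} consists of signs $\varepsilon_1,\varepsilon_2,\varepsilon_3$, sign-reversing
isometries $\psi_{101},\psi_{509}$, and an element $t\in A_{17}(T)$ such that $w/17+t$ is isotropic.
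It defines the subgroup $\Gamma\subset A_L$ generated by the graphs of $\psi_{101}$ and $\psi_{509}$
and by
\begin{equation}\label{gens}
\frac{h+w}{2},\quad\frac{h+\varepsilon_1a_6}{3},\quad\frac{\varepsilon_2w+a_1}{3},\quad
\frac{b_1+\varepsilon_3b_6}{5},\quad\frac{w}{17}+t.
\end{equation}
\end{dfn}

\begin{prop}\label{unimodular}
Gluing data exist, and each of them defines an even unimodular overlattice $\Lambda$ of $L$.
The five summands of $L$ are primitive in $\Lambda$.
\end{prop}
\begin{proof}
The first four vectors in (\ref{gens}) have squares
\[-24,\quad\frac{2(1-D)}{3},\quad-12,\quad-\frac{2(1+D)}{5}.\]
These are even integers, since $D\equiv1\pmod3$ and $D\equiv-1\pmod5$.
The second and third vectors are orthogonal, and so are different primary parts of $A_L$.
Hence these four classes and the two graphs generate an isotropic subgroup of order $90D^2$.
We have $\#A_L=(90\cdot17\cdot D^2)^2$. So the corresponding overlattice has discriminant
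group $A_{17}(L_4)\oplus A_{17}(T)$, a nondegenerate plane over $\F_{17}$.

Milgram's formula \cite[Appendix 4]{mh} says that an even lattice of signature $(n_+,n_-)$ with
discriminant form $(A,q)$ satisfies
\[\sum_{x\in A}e^{\pi iq(x)}=\sqrt{\#A}\;e^{2\pi i(n_+-n_-)/8}.\]
In our case the right-hand side is $17$. For the anisotropic plane the left-hand side would be
$1-18=-17$. So our plane contains an isotropic line. It is neither of the two summands, and
this gives $t$.

Now $\Gamma$ is isotropic and $(\#\Gamma)^2=\#A_L$. It meets the discriminant group of each
summand trivially, which gives the primitivity.
\end{proof}

\begin{prop}\label{blocks}
Let $\Lambda$ be defined by a gluing datum. Then $K=\Lambda\cap\Sigma^{\perp}$ contains no
$(-2)$-element, and every $\gamma\in O(\Lambda,\Sigma)$ preserves each summand of $L$.
\end{prop}
\begin{proof}
By (\ref{norational}), an element $x\in K$ has no component in $L_{0,\Q}$ or $T_{\Q}$.
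So its class in $\Gamma$ is a combination of the third and fourth elements of (\ref{gens}). Hence
\[x=x_1+x_4+x_6,\qquad x_1\in L_{1,\Q},\quad x_4\in\tfrac13L_4,\quad x_6\in\tfrac15L_6.\]
If $x_6\neq0$, then $-x^2\ge4D/25>102$. If $x_4\neq0$, then $-x^2\ge102/9>4$.
If $x_4=x_6=0$ and $x\ne 0$, then $x\in L_1$ and $-x^2\ge4$. This proves the first assertion.

These estimates also show that the vectors of square $-4$ in $K$ span $L_1$, and that the vectors
with $-x^2\le102$ span $(L_1\oplus L_4)_{\Q}$.
Since $\gamma$ preserves $K$, it preserves the rational spans of $L_1$, $L_4$ and $L_6$.
It also preserves $\Lambda\cap\Sigma$, which is $L_0$ by (\ref{norational}), and therefore $T_{\Q}$.
We conclude by primitivity.
\end{proof}

We say that $\psi_{509}$ is {\em good} if the isometry $\psi_{509}\,s\,\psi_{509}^{-1}$ of $A_{509}(T)$
is not induced by an element of $O(T,\Pi)$.

\begin{prop}\label{asym}
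If $\psi_{509}$ is good, then $O(\Lambda,\Sigma)=\{\pm1\}$.
At most $136$ of the $1020$ choices of $\psi_{509}$ are not good.
\end{prop}
\begin{proof}
Let $\gamma\in O(\Lambda,\Sigma)$. By Proposition \ref{blocks} it acts on each summand, and it
preserves $\Gamma$. Its restriction to $T$ lies in $O(T,\Pi)$ and induces
$\psi_{509}\,(\gamma|_{L_6})\,\psi_{509}^{-1}$ on $A_{509}(T)$.
Since $\psi_{509}$ is good and $-1\in O(T,\Pi)$, we have $\gamma|_{L_6}\neq\pm s$.
After changing the sign of $\gamma$, we may assume $\gamma|_{L_6}=1$.
Then $\gamma|_T=1$ by Lemma \ref{dihedral}.

The fifth element of (\ref{gens}) now forces $\gamma w=w$, and the second forces $\gamma h=h$.
The third and fourth show that $\gamma|_{L_1}$ fixes the classes of $a_1/3$ and $b_1/5$.
By (\ref{kappa}), the only such element of $O(F)$ is $1$. Hence $\gamma=1$.

The element $s$ acts on $A_{509}(L_6)$ as a reflection. Its centralizer in the dihedral group of
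order $1020$ has order $4$. So a given isometry of $A_{509}(T)$ equals $\psi s\psi^{-1}$ for at most
four $\psi$, and only if its determinant is $-1$. Lemma \ref{dihedral} gives the bound $4\cdot34$.
\end{proof}

It remains to find the target of the flux.

\begin{prop}\label{target}
For a gluing datum with group $\Gamma$, put
\[(\varepsilon_1',\varepsilon_2',\varepsilon_3')=(\varepsilon_1,-\varepsilon_2,-\varepsilon_3),\qquad
\psi_p'=(1+\zeta)\,\psi_p\,\kappa^{-1},\qquad t'=t.\]
This is again a gluing datum, and its group $\Gamma'$ contains $g_0(\Gamma)$.
\end{prop}
\begin{proof}
Let $p=101$ or $509$. By Lemma \ref{disc}, $2+\tau$ acts on $A_p(T)$ as $6$.
So $1+\zeta$ multiplies the form on $A_p(T)$ by $6$, just as $\kappa$ does on $A_p(L_6)$.
Both maps are invertible, and $\psi_p'$ is a sign-reversing isometry.
By definition, $g_0$ maps the graph of $\psi_p$ to that of $\psi'_p$.

By (\ref{kappa}) and Lemma \ref{disc}, the images in $A_L$ of the five elements (\ref{gens}) are
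\[0,\quad0,\quad\frac{-\varepsilon_2w+a_1}{3},\quad\frac{b_1-\varepsilon_3b_6}{5},\quad
2\Bigl(\frac{w}{17}+t\Bigr).\]
All of them lie in $\Gamma'$.
\end{proof}

\noindent{\textbf{Proof of Theorem \ref{thm2}:}}
The map $\psi_{509}\mapsto\psi_{509}'$ is a bijection. By Proposition \ref{asym}, there are at least
$1020-2\cdot136=748$ choices for which both are good. We take a gluing datum with this property,
and let $\Lambda,\Lambda'$ be the overlattices given by $\Gamma,\Gamma'$.
By Lemma \ref{gluelem} and Proposition \ref{target}, $g_0$ defines a flux $g:\Lambda\to\Lambda'$.
The table shows that conditions 1 and 2 of Definition \ref{adm} hold with $\Sigma'=\Sigma$, and that
\[Q(g)=\tfrac12(0+2+4+12+30)=24.\]
Propositions \ref{blocks} and \ref{asym} apply to both lattices. So $g$ is admissible and asymmetric.

Fix an orientation of $\Pi$. Each of the two metrics has a parallel complex structure whose period is
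this oriented plane. Its K\"ahler class is a nonzero real multiple of $h$.
By (\ref{norational}), the resulting surfaces $X$ and $X'$ have transcendental lattice $T$. So they have
Picard number $6$, and on each of them $h$ or $-h$ is an ample class of degree $6$.
The map $g$ preserves $\Pi$ and $\Pi^{\perp}$, and acts on $\Pi$ as a positive multiple of a rotation.
It is therefore a morphism of Hodge structures, and $G$ has type $(2,2)$.
Finally, $g(h)=g^*(h)=0$ says that $G$ is primitive.\qed

\rmk
(1) By Lemma \ref{isom}, the metrics in Theorems \ref{thm1} and \ref{thm2} have no isometry other than
the identity. This excludes antiholomorphic isometries as well as holomorphic ones.\\
(2) The construction gives at least $1122$ pairwise non-isometric metrics on the first factor.
Indeed, there are $16$ choices of the signs and $t$, $204$ choices of $\psi_{101}$, and at least $748$
suitable choices of $\psi_{509}$. The proof of Proposition \ref{blocks} shows that an isometry between two
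of the pairs $(\Lambda,\Sigma)$ respects the five summands. Such isometries of $L$ form a group of order
$2\cdot4\cdot2\cdot4\cdot68=4352$, in which $-1$ fixes every $\Gamma$. So the number of isometry classes is
at least $16\cdot204\cdot748/2176=1122$.

\end{document}
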